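\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\qede}{\hspace*{\fill}$\Diamond$\medskip}

\begin{document}

\title{The cubic moment of $K'$ by changes of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We evaluate the integral of $K'^3$ over the unit interval using only calculus. Elementary substitutions turn it into the square of a double integral, whose variables then separate. The two weight 5 $L$-values evaluated by Rogers, Wan and Zucker follow as consequences.
\end{abstract}

\maketitle

\section{Introduction}

For $0<k<1$ we write $k'=\sqrt{1-k^2}$, and we use the customary notation
\[
K(k)=\int_0^{\pi/2}\frac{\d\theta}{\sqrt{1-k^2\sin^2\theta}}
=\frac{\pi}{2}\sum_{n=0}^\infty\binom{2n}{n}^2\frac{k^{2n}}{16^n},
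\qquad K'(k)=K(k')
\]
for the complete elliptic integrals. The subject of this paper is the formula
\begin{equation}\label{main}
I:=\int_0^1K'(k)^3\,\d k=\frac{\Gamma^8(\frac14)}{128\pi^2},
\end{equation}
which Wan conjectured in \cite{wan}. Rogers, Wan and Zucker \cite{RWZ} proved it by identifying $I$ with a multiple of a critical $L$-value. Their argument uses the modular parametrization of $K$, an identity between eta products, Glaisher's binary theta expansion of a weight 5 cusp form, and the value of an Eisenstein series at $\tau=i$. Zhou \cite{zhou} gave an independent proof, in which Clebsch--Gordan integrals are interpolated to Legendre functions of complex degree with the help of Bessel asymptotics.

In Section \ref{s-proof} we prove \eqref{main} directly. Apart from the power series of $K$ and one beta integral, the proof consists of changes of variables in integrals of positive functions. Section \ref{s-L} is not needed for \eqref{main}. There we deduce the $L$-value form of the result, and the companion moment of $K'^3$ found in \cite{RWZ}.

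The closest precedent for our method lies outside the literature on elliptic moments. Bros, Epstein, Gaudin, Moschella and Pasquier \cite{BEGMP} evaluated an integral of three Legendre functions which turns out to contain \eqref{main} (see Remark \ref{r-legendre}). They write each factor as an average of a power of the Poisson kernel and integrate over hyperbolic space first, and this idea underlies our proof too. They then need a star-triangle relation, whose constant comes from a double Mellin transform, and a triple integral over spheres, which they compute by fractional calculus. The principle that an integral of three matrix coefficients is a square is also known; see Michel and Venkatesh \cite[Lemma 3.4.2]{MV}. We use none of these results. Our contribution is to show that for \eqref{main} one rational substitution produces the square, and one more substitution evaluates it.

\section{Proof of Wan's formula}\label{s-proof}

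We start from the classical expression for the potential of a circle:
\begin{equation}\label{ring}
4K(|z|)=\int_0^{2\pi}\frac{\d\theta}{|e^{i\theta}-z|},\qquad |z|<1.
\end{equation}
Indeed, the integrand is the squared modulus of
$(1-ze^{-i\theta})^{-1/2}=\sum_n\binom{2n}{n}(z/4)^ne^{-in\theta}$,
so termwise integration gives the series for $4K(|z|)$.

The first theorem reduces $I$ to the double integral
\[
T:=\iint_{-\infty<s<t<\infty}\frac{\d s\,\d t}{\sqrt{(1+s^2)(1+t^2)(t-s)}},
\]
and the second evaluates $T$. All the integrands are positive, so Tonelli's theorem allows any order of integration.

\begin{theorem}\label{t-square}
We have $32I=T^2$.
\end{theorem}

\begin{proof}
Put $k=\sqrt{1-r^2}$ in $I$. By \eqref{ring}, one of the three factors $4K(r)$ can be written as $\int_0^{2\pi}\d\theta/|1-re^{i\theta}|$. Reading $r$ and $\theta$ as polar coordinates, with area element $\d A$, we get
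\begin{equation}\label{disc}
64I=\int_0^1\bigl(4K(r)\bigr)^3\frac{r\,\d r}{\sqrt{1-r^2}}
=\iint_{|z|<1}\frac{\bigl(4K(|z|)\bigr)^2}{|1-z|\sqrt{1-|z|^2}}\,\d A.
\end{equation}
Pass to the upper half plane by $z=(w-i)/(w+i)$, where $w=x+iy$ and $y>0$. Then
\[
|1-z|=\frac{2}{|w+i|},\qquad
\sqrt{1-|z|^2}=\frac{2\sqrt y}{|w+i|},\qquad
\d A=\frac{4\,\d x\,\d y}{|w+i|^4}.
\]
On the boundary the same map reads $e^{i\theta}=(t-i)/(t+i)$, with
\[
\d\theta=\frac{2\,\d t}{|t+i|^2},\qquad
|e^{i\theta}-z|=\frac{2|t-w|}{|t+i|\,|w+i|},
\]
so that \eqref{ring} takes the form
\[
4K(|z|)=|w+i|\int_{-\infty}^\infty\frac{\d t}{\sqrt{1+t^2}\,|t-w|}.
\]
Insert two copies of this in \eqref{disc}, with variables $s$ and $t$. The powers of $|w+i|$ cancel, and by the symmetry in $s$ and $t$,
\begin{equation}\label{four}
64I=2\iint_{s<t}\biggl(\iint_{y>0}\frac{\d x\,\d y}{\sqrt y\,|s-w|\,|t-w|}\biggr)
\frac{\d s\,\d t}{\sqrt{(1+s^2)(1+t^2)}}.
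\end{equation}

For fixed $s<t$, substitute
\[
a=\frac{s-x}{y},\qquad b=\frac{t-x}{y}.
\]
This maps the half plane $y>0$ bijectively onto the half plane $a<b$; the inverse is $y=(t-s)/(b-a)$, $x=s-ay$. Moreover
\[
\d a\,\d b=\frac{t-s}{y^3}\,\d x\,\d y,\qquad
|s-w|\,|t-w|=y^2\sqrt{(1+a^2)(1+b^2)}.
\]
Hence the inner integral in \eqref{four} equals
\[
\iint_{a<b}\frac{\sqrt y}{t-s}\,\frac{\d a\,\d b}{\sqrt{(1+a^2)(1+b^2)}}=\frac{T}{\sqrt{t-s}}.
\]
The outer integral now supplies a second factor $T$, and $64I=2T^2$.
\end{proof}

\begin{theorem}\label{t-value}
We have $T=\Gamma^4(\frac14)/(2\pi)$, and therefore \eqref{main} holds.
\end{theorem}

\begin{proof}
Put $s=\sinh(u-v)$ and $t=\sinh(u+v)$, where $u\in\mathbb R$ and $v>0$. Then
\[
\frac{\d s\,\d t}{\sqrt{(1+s^2)(1+t^2)}}=2\,\d u\,\d v,\qquad t-s=2\cosh u\sinh v.
\]
The variables separate, and since $\cosh$ is even,
\[
T=2\sqrt2\int_0^\infty\frac{\d u}{\sqrt{\cosh u}}\int_0^\infty\frac{\d v}{\sqrt{\sinh v}}.
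\]
The substitutions $\cosh u=\xi^{-2}$ and $e^v=\xi^{-2}$ turn these two integrals into $2\lambda$ and $2\sqrt2\,\lambda$ respectively, where
\[
\lambda=\int_0^1\frac{\d\xi}{\sqrt{1-\xi^4}}=\frac14B\Bigl(\frac14,\frac12\Bigr)=\frac{\Gamma^2(\frac14)}{4\sqrt{2\pi}}.
\]
Thus $T=16\lambda^2=\Gamma^4(\frac14)/(2\pi)$, and Theorem \ref{t-square} gives
$I=8\lambda^4=\Gamma^8(\frac14)/(128\pi^2)$.
\end{proof}

\begin{remark}
Zhou \cite{zhou} points out that his proof passes through Bessel functions, and he asks for purely algebraic evaluations of such integrals, in the sense of Kontsevich and Zagier \cite{KZ}. The argument above provides one for $I=8\lambda^4$. Its substitutions are algebraic in the coordinates $\cos\theta$, $\sin\theta$, $e^u$ and $e^v$, and the series in the proof of \eqref{ring} can be replaced by Landen's substitution, which is also algebraic. For this, rotate $z$ to $r\in[0,1)$ and write $e^{i\theta}-r=\rho e^{i\psi}$ with $\rho>0$. Then
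\[
\sin(\psi-\theta)=r\sin\psi,\qquad
\rho\,\frac{\d\psi}{\d\theta}=\cos(\psi-\theta)=\frac{1-r\cos\theta}{\rho}>0.
\]
Hence $\d\theta/\rho=\d\psi/\sqrt{1-r^2\sin^2\psi}$, and $\psi$ runs from $0$ to $2\pi$ along with $\theta$.
\qede
\end{remark}

\begin{remark}\label{r-legendre}
The Legendre function of degree $-\frac12$ satisfies $P_{-1/2}(2k^{-2}-1)=\frac2\pi kK'(k)$, and so
\[
\int_1^\infty P_{-1/2}(x)^3\,\d x=\frac{32}{\pi^3}\,I.
\]
Equations (1)--(2) of \cite{BEGMP}, with $d=2$ and the other three parameters equal to zero, give $\Gamma^8(\frac14)/(4\pi^5)$ for the left side. This is an independent check on \eqref{main}; we have not seen the connection noted before. Likewise, $s=\tan\alpha$, $t=\tan\beta$ identifies $T$ with a special case of the trilinear integral of Bernstein and Reznikov \cite{BR}.
\qede
\end{remark}

\section{Critical $L$-values}\label{s-L}

In \cite{RWZ}, moments of $K'^3$ are attached to the weight 5 cusp forms
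\[
g(\tau)=\eta^4(\tau)\eta^2(2\tau)\eta^4(4\tau),\qquad
h(\tau)=\frac{\eta^{38}(8\tau)}{\eta^{14}(4\tau)\eta^{14}(16\tau)},
\]
where $\eta(\tau)=q^{1/24}\prod_{n\ge1}(1-q^n)$ and $q=e^{2\pi i\tau}$. We now go in the opposite direction and obtain their $L$-values from \eqref{main}, beginning with the moments that we need. We abbreviate $K=K(k)$ and $K'=K'(k)$, and set
\[
Y=\int_0^1kK'^3\,\d k,\qquad
J=\int_0^1\frac{K'^3\,\d k}{\sqrt k\,(1-k^2)^{3/4}},\qquad
J_1=\int_0^1\frac{K'^2K\,\d k}{\sqrt k\,(1-k^2)^{3/4}}.
\]
The relations in the next theorem are known. The first is due to Wan \cite{wan}, while $J$ was evaluated in \cite{RWZ} and $J_1$ in \cite{zhou2}. Our contour argument is a version, in the variable $m=k^2$, of the ideal triangle relations used by Bao \cite{bao}.

\begin{theorem}\label{t-moments}
We have $Y=I/5$, and
\begin{equation}\label{companion}
J=3J_1=6\sqrt2\,I=\frac{3\Gamma^8(\frac14)}{32\sqrt2\,\pi^2}.
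\end{equation}
\end{theorem}

\begin{proof}
Since $|e^{i\theta}-r|^2=(1+r)^2-4r\cos^2(\theta/2)$, equation \eqref{ring} contains Landen's transformation
\begin{equation}\label{landen}
K'(k)=(1+r)K(r),\qquad k=\frac{1-r}{1+r},\qquad |\d k|=\frac{2\,\d r}{(1+r)^2}.
\end{equation}
Let $X=\int_0^1K(r)^3\,\d r$, and note that $k\mapsto k'$ gives $Y=\int_0^1rK(r)^3\,\d r$. Applying \eqref{landen} to the definitions of $I$ and $Y$, we find $I=2X+2Y$ and $Y=2X-2Y$. Hence $I=5Y$. The same substitution gives
\begin{equation}\label{M}
\int_0^1\frac{k'^2K'^3}{\sqrt k}\,\d k=8\int_0^1K(r)^3\frac{r\,\d r}{\sqrt{1-r^2}}=8I.
\end{equation}

For \eqref{companion}, let $F(m)=\int_0^{\pi/2}(1-m\sin^2\theta)^{-1/2}\d\theta$. This function is holomorphic off $[1,\infty)$, grows logarithmically at $m=1$, and is $O(|m|^{-1/2}\log|m|)$ at infinity. The classical imaginary and reciprocal modulus transformations \cite[\S19.7(i)]{DLMF} state that
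\[
F(-k^2/k'^2)=k'K,\qquad F(1/k'^2\pm i0)=k'(K'\pm iK).
\]
For $\operatorname{Im}m>0$ define, with principal branches,
\[
U=F(m)-iF(1-m),\quad V=F(m)+iF(1-m),\quad
\omega=\frac{\d m}{2m^{3/4}(1-m)^{3/4}}.
\]
The table lists their boundary values on the three real intervals. Here $\varepsilon=e^{3\pi i/4}$, and the last column is normalized so that integration over $0<k<1$ gives the integral in the direction of increasing $m$.
\[
{\renewcommand{\arraystretch}{1.5}
\begin{array}{|c|c|c|c|}
\hline
m&U&V&\omega\\ \hline\hline
-k^2/k'^2&-ik'K'&ik'(K'-2iK)&i\varepsilon\,k^{-1/2}k'^{-1}\,\d k\\
k^2&K-iK'&K+iK'&k^{-1/2}k'^{-3/2}\,\d k\\
1/k'^2&k'K'&k'(K'+2iK)&\varepsilon\,k^{-1/2}k'^{-1}\,\d k\\ \hline
\end{array}}
\]
By Cauchy's theorem, $U^3\omega$ and $U^2V\omega$ both integrate to zero along the real line; the bounds on $F$ dispose of the arcs around $0$, $1$ and $\infty$. The measure in the middle row is invariant under $k\mapsto k'$, so $K^3$ and $K^2K'$ integrate against it to $J$ and $J_1$.

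For $U^3\omega$ the outer rows cancel, which leaves $(1+i)(J-3J_1)=0$. For $U^2V\omega$ the outer rows add up to $16\varepsilon I$ by \eqref{M}, and the middle row contributes $(1-i)(J+J_1)=-\sqrt2\,\varepsilon(J+J_1)$. Thus $J=3J_1$ and $J+J_1=8\sqrt2\,I$, and \eqref{companion} follows from \eqref{main}.
\end{proof}

For a weight 5 cusp form $f=\sum_{n\ge1} a_nq^n$, Hecke's bound $a_n=O(n^{5/2})$ justifies termwise integration in
\begin{equation}\label{mellin}
L(f,4):=\sum_{n=1}^\infty\frac{a_n}{n^4}=\frac16\int_0^1f\cdot(-\log q)^3\,\frac{\d q}{q}.
\end{equation}

\begin{theorem}
The critical values of $g$ and $h$ at $4$ are
\[
L(g,4)=\frac{I}{30}=\frac{\Gamma^8(\frac14)}{3840\pi^2},\qquad
L(h,4)=\frac{J}{192}=\frac{\Gamma^8(\frac14)}{2048\sqrt2\,\pi^2}.
\]
\end{theorem}

\begin{proof}
Take $q=e^{-\pi K'/K}$, which increases from $0$ to $1$ with $k$, and let $Z=2K/\pi$. Jacobi's formulas \cite[Ch.~17, Entries 9 and 12]{berndt} read
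\begin{gather*}
\eta^{12}(\tau)=\frac{kk'^4Z^6}{4},\qquad
\eta^{12}(2\tau)=\frac{k^2k'^2Z^6}{16},\qquad
\eta^{12}(4\tau)=\frac{k^4k'Z^6}{256},\\
\frac{\d q}{q}=\frac{2\,\d k}{kk'^2Z^2}.
\end{gather*}
All the eta values are positive, and $-\log q=2K'/Z$. Therefore
\[
g(\tau)=\frac{k^2k'^2Z^5}{16},\qquad
h\Bigl(\frac\tau4\Bigr)=\frac{\sqrt{kk'}\,Z^5}{2},\qquad
(-\log q)^3\,\frac{\d q}{q}=\frac{16K'^3\,\d k}{kk'^2Z^5}.
\]
Now \eqref{mellin} gives $6L(g,4)=Y$ and, after replacing $q$ by $q^{1/4}$, also $6\cdot4^4L(h,4)=8J$. Theorem \ref{t-moments} supplies the stated values.
\end{proof}

\section{Conclusion}

Formula \eqref{main} says that a fourfold integral is $8$ times the fourth power of the lemniscate integral $\lambda$, and Section \ref{s-proof} exhibits this factorization by substitutions. The method is tied to the third power: a M\"obius transformation can normalize three boundary points (in \eqref{four} they are $s$, $t$ and $\infty$), whereas further points bring in cross-ratios. We have therefore not treated the moments of $K'^7$ and $K'^{11}$ in \cite{RWZ}, nor have we considered the results there in weights 3 and 4. The two higher moments are rational multiples of $\lambda^8$ and $\lambda^{12}$, and we leave open whether they can be factored in a comparable way.

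\begin{thebibliography}{99}

\bibitem{bao}
D.~Bao, \emph{Period relations for theta products and elliptic integral moments}, preprint (2026), arXiv:2608.26514.

\bibitem{berndt}
B.\,C.~Berndt, \emph{Ramanujan's Notebooks, Part III}, Springer, New York, 1991.

\bibitem{BR}
J.~Bernstein and A.~Reznikov, \emph{Estimates of automorphic functions}, Mosc. Math. J. \textbf{4} (2004), 19--37.

\bibitem{BEGMP}
J.~Bros, H.~Epstein, M.~Gaudin, U.~Moschella and V.~Pasquier, \emph{Triangular invariants, three-point functions and particle stability on the de Sitter universe}, Comm. Math. Phys. \textbf{295} (2010), 261--288; arXiv:0901.4223.

\bibitem{KZ}
M.~Kontsevich and D.~Zagier, \emph{Periods}, in: Mathematics Unlimited -- 2001 and Beyond, Springer, Berlin, 2001, 771--808.

\bibitem{MV}
P.~Michel and A.~Venkatesh, \emph{The subconvexity problem for $GL_2$}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{111} (2010), 171--271.

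\bibitem{DLMF}
F.\,W.\,J.~Olver et al.\ (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.

\bibitem{RWZ}
M.~Rogers, J.\,G.~Wan and I.\,J.~Zucker, \emph{Moments of elliptic integrals and critical $L$-values}, Ramanujan J. \textbf{37} (2015), 113--130; arXiv:1303.2259.

\bibitem{wan}
J.\,G.~Wan, \emph{Moments of products of elliptic integrals}, Adv. in Appl. Math. \textbf{48} (2012), 121--141; arXiv:1101.1132.

\bibitem{zhou}
Y.~Zhou, \emph{Legendre functions, spherical rotations, and multiple elliptic integrals}, Ramanujan J. \textbf{34} (2014), 373--428; arXiv:1301.1735.

\bibitem{zhou2}
Y.~Zhou, \emph{On some integrals over the product of three Legendre functions}, Ramanujan J. \textbf{35} (2014), 311--326; arXiv:1304.1606.

\end{thebibliography}

\end{document}
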